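\documentclass[12pt]{article}
\usepackage[paper=a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\M}{\mathtt{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On closed universes with zero and with small total mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a theorem of Szabados, the total mass density $\M$ of a closed
$3+1$ dimensional universe obeying the dominant energy condition is zero
precisely when the spacetime is holonomically trivial and spatially toroidal.

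We extend this theorem to every dimension, and make it quantitative in $3+1$
dimensions. First, $\M=0$ if and only if the data are those of a slice in a
locally static vacuum spacetime built from a closed Riemannian manifold with a
parallel spinor. Hence the fundamental group is virtually abelian, as Ammann
and Gl\"ockle expected. Second, on slices of constant mean curvature we bound
$\M$ sharply from below by the first three eigenvalues of the Hodge Laplacian
on 1-forms. Third, on arbitrary slices and without any bound on the intrinsic
curvature, we show that data with small $\M$ are close to holonomically
trivial ones in integral norms, with the optimal rate $\sqrt{\M}$. This gives
a mass gap when the first Betti number is less than three.
\end{abstract}

\section{Introduction}
\label{sec:1}

Szabados \cite{Sz12,Sz13} associated a total mass density $\M$ with every
closed spacelike hypersurface $\Sigma$ of a four dimensional spacetime. Up to
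a constant factor it is the lowest eigenvalue of the square of the Sen--Witten
(or Dirac--Witten) operator. The main theorem of \cite{Sz13} states that,
under the dominant energy condition, $\M=0$ exactly when the holonomy is
trivial and $\Sigma$ is a 3-torus. The next three subsections review what is
known beyond this, and each ends with a question. After some preparation in
section \ref{sec:2}, the questions are answered by Theorems \ref{th:zero},
\ref{th:hodge} and \ref{th:stab}. Section \ref{sec:6} contains an application
to gauge conditions, and section \ref{sec:7} shows that the estimates are
sharp.

Throughout, $\Sigma$ is a closed connected manifold of dimension $n\geq3$ with
a fixed spin structure, and all data are smooth. Unlike \cite{Sz13}, we use
the signature $(-,+,\dots,+)$ and index free notation. The metric $h$ of
$\Sigma$ has Levi-Civita connection $D$ and scalar curvature $R$. The
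extrinsic curvature $\chi$ has trace $H$ and trace free part $\chi^\circ$. The
energy and momentum densities are defined by
\begin{equation}
2\kappa\mu=R+H^2-|\chi|^2,\qquad \kappa J=\Div\chi-dH, \label{eq:constr}
\end{equation}
where $\kappa>0$ is Einstein's constant. The dominant energy condition is
$\mu\geq|J|$. Integrals and the norms $\|\cdot\|_p$ refer to the Riemannian
measure \emph{normalized to total volume one}. A bar denotes the average over
$\Sigma$, never complex conjugation.

\subsection{Zero mass configurations}

If $\M=0$, then $\Sigma$ carries a spinor which is parallel for the spacetime
connection, and its current is timelike or null. Ammann and Gl\"ockle
\cite{AG} studied this situation in all dimensions. In the timelike case they
obtained a Ricci flat metric with a parallel spinor on $\Sigma$. In the null
case $\Sigma$ is foliated by wave fronts, and they proved that
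$\pi_1(\Sigma)$ is virtually solvable of derived length at most two. They
considered it plausible that the energy condition forces $\pi_1(\Sigma)$ to be
virtually abelian. The weaker restriction is still the one used in the recent
work \cite{GG} on the space of vacuum data.

The closest result to ours is due to Ammann, Gl\"ockle and Kr\"oncke
\cite{AGK}. They consider spatially compact quotients of pp-waves with null
Ricci curvature and \emph{closed} wave fronts, and show that the energy
condition makes these vacuum and locally products. The argument in
\cite{Sz13} also passes through closed fronts. However, the fronts need not be
closed: for a constant spinor pointing in an irrational direction on a flat
torus they are dense. Our first question is what the zero mass data are, in
any dimension and with no assumption on the fronts.

\subsection{Spectral lower bounds}

The classical eigenvalue bounds of Friedrich \cite{Fr} and Hijazi \cite{Hi}
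use the scalar curvature, and the bound of Hijazi and Zhang \cite{HZ} uses the
matter density. All three give zero on time symmetric vacuum data. Yet $\M$ is
positive on such data unless $\Sigma$ is a flat torus. The second question is
whether some sharp inequality for $\M$ detects this positivity.

\subsection{Stability and gauge conditions}

If $\M$ measures the strength of the gravitational field, then data with small
$\M$ should be nearly trivial. Related stability theorems are known for
Riemannian metrics of almost non-negative scalar curvature on a manifold which
is assumed to be a torus. Allen, Bryden and Kazaras \cite{ABK} use integral
curvature bounds, Bryden and Chen \cite{BC} obtain subsequential convergence
within a class of 3-tori, and Bryden and Xie \cite{BX} use a lower Ricci
bound. We know of no stability theorem for $\M$. A new difficulty here is that
the spacetime connection does not preserve the positive norm of spinors. The
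third question is whether the zero mass theorem is stable, and at what rate.
The answer also bears on the conjecture in \cite{Sz13} that there are exactly
two independent first eigenspinors, which were proposed there as a gauge.

\section{The norm identity}
\label{sec:2}

This section collects known facts \cite{Wi,Sz12} in a form valid for every
$n$. Let $V=\R t\oplus T\Sigma$, with the Lorentzian metric $g$ for which $t$
is the future unit normal. Let $S$ be the complex spinor bundle of
$(\Sigma,h)$, with its Hermitian product antilinear in the first slot. We
write $\sigma(X)$ for $\ii$ times Clifford multiplication by $X$. Thus
$\sigma(X)$ is Hermitian and
$\sigma(X)\sigma(Y)+\sigma(Y)\sigma(X)=2h(X,Y)$. The Sen connection is
\begin{align}
\cD_X(Nt+Y)&=\bigl(XN+\chi(X,Y)\bigr)t+D_XY+N\chi X, \label{eq:senV}\\
\cD_X\psi&=D_X\psi+\tfrac12\sigma(\chi X)\psi. \label{eq:senS}
\end{align}
In any spacetime inducing the data, these are the restrictions to $\Sigma$ of
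the Levi-Civita connection on vectors and on spinors (Weyl spinors if $n$ is
odd). With an orthonormal frame $E_i$, $\sigma_i=\sigma(E_i)$ and summation
over repeated indices, put
\[
P=\sigma_iD_i,\qquad W=\sigma_i\cD_i=P+\tfrac12H,\qquad
\mathcal{T}_X=\cD_X-\tfrac1n\sigma(X)W .
\]
Here $P$ is $\ii$ times the Riemannian Dirac operator, $W$ is the Sen--Witten
operator, with adjoint $W^*=-P+\frac12H$, and $\mathcal T$ is the twistor
operator.

For a spinor $\psi$ define $N=|\psi|^2$, and define $Y$ by
$h(Y,X)=\langle\psi,\sigma(X)\psi\rangle$. Then $|Y|\leq N$ and
\[
|W\psi|^2=|P\psi|^2+\tfrac14H^2N+\tfrac12H\Div Y,\qquad
|\cD\psi|^2=|D\psi|^2+\tfrac14|\chi|^2N+\tfrac12\chi_{ij}D_iY_j .
\]
The Lichnerowicz formula $\|P\psi\|_2^2=\|D\psi\|_2^2+\frac14\int RN$,
integration by parts and (\ref{eq:constr}) give Witten's identity
\begin{equation}
\|W\psi\|_2^2=\|\cD\psi\|_2^2+\frac{\kappa}{2}\int
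\langle\psi,(\mu+\sigma(J))\psi\rangle . \label{eq:norm}
\end{equation}
By density it holds for all Lipschitz spinors. Under the dominant energy
condition $\mu+\sigma(J)$ is a non-negative endomorphism, so
$\|\cD\psi\|_2\leq\|W\psi\|_2$.

The total mass density is
\[
\M:=\inf_{\|\psi\|_2=1}\Bigl\{\frac2\kappa\|\mathcal T\psi\|_2^2+
\int\langle\psi,(\mu+\sigma(J))\psi\rangle\Bigr\}.
\]
Since $|\cD\psi|^2=|\mathcal T\psi|^2+\frac1n|W\psi|^2$, the lowest eigenvalue
of the elliptic operator $W^*W$ is
\begin{equation}
\alpha_1^2=\frac{n}{2(n-1)}\,\kappa\M . \label{eq:alpha}
\end{equation}
For $n=3$ this reads $\alpha_1^2=\frac34\kappa\M$, and $\M$ is the quantity of
\cite{Sz13}.

\section{The zero mass configurations}
\label{sec:3}

Let $q$ be a Riemannian metric on $\Sigma$, and let $\theta$ be a closed
1-form with $|\theta|_q<1$. The spacetime
\begin{equation}
\bigl(\R\times\Sigma,\ -(ds+\theta)^2+q\bigr) \label{eq:model}
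\end{equation}
is locally the product of a time axis with $(\Sigma,q)$. The slice $s=0$ is
locally the graph of a primitive of $\theta$, so its data are
\begin{equation}
h=q-\theta\otimes\theta,\qquad
\chi=\frac{D^q\theta}{\sqrt{1-|\theta|_q^2}}, \label{eq:data}
\end{equation}
where $D^q$ is the Levi-Civita connection of $q$. All zero mass data are of
this form.

\begin{theorem}\label{th:zero}
Let $(\Sigma,h,\chi)$ have any dimension $n\geq3$ and satisfy the dominant
energy condition. Then $\M=0$ if and only if (\ref{eq:data}) holds for a
metric $q$ with a non-zero parallel spinor and a closed 1-form $\theta$ with
$|\theta|_q<1$. In this case $\ker W$ is isomorphic to the space of parallel
spinors of $q$.
\end{theorem}

We use Galloway's splitting theorem \cite{Ga89}: \emph{a connected globally
hyperbolic spacetime with $\Ric(X,X)\geq0$ for all timelike $X$, which
contains a complete timelike line, is isometric to the product of
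$(\R,-dt^2)$ and a Riemannian manifold.} A line is an inextendible geodesic
which maximizes the Lorentzian distance between any two of its points. The
idea of obtaining a splitting from the absence of observer horizons goes back
to \cite{Ga84,Ba}. Step 2 below is the standard Killing development
\cite{BCh,Gl}, and step 5 is essentially the timelike case of \cite{AG}. The
new point is that the null case always reduces to the timelike one.

\begin{proof}
\emph{1. The current.} Suppose $\M=0$. By (\ref{eq:alpha}) and (\ref{eq:norm})
there is a spinor $\psi\neq0$ with $\cD\psi=0$, and it has no zeros. By
(\ref{eq:senS}),
\begin{equation}
dN=-\chi(Y,\cdot),\qquad DY^\flat=-N\chi. \label{eq:kid}
\end{equation}
Thus the future causal vector $K=Nt+Y$ is $\cD$-parallel, and $g(K,K)$ is
constant. We claim that $V$ has a parallel \emph{timelike} section. If $K$ is
timelike there is nothing to prove, so in steps 2--4 we assume $|Y|=N$.

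\emph{2. The Killing development.} On $\R\times\Sigma$ consider the Lorentzian
metric
\[
\hat g=h+Y^\flat\otimes ds+ds\otimes Y^\flat
=-N^2ds^2+h_{ij}(dx^i+Y^ids)(dx^j+Y^jds).
\]
Its slices have metric $h$ and, by (\ref{eq:kid}), extrinsic curvature
$-\frac1{2N}\mathcal L_Yh=\chi$. Future causal vectors satisfy
\begin{equation}
|\dot x|_h\leq2N\dot s . \label{eq:cone}
\end{equation}
As $\Sigma$ is compact, $s$ takes every real value along every inextendible
causal curve. Hence the slices are Cauchy hypersurfaces.

The Killing field $\partial_s$ extends $K$. Its dual 1-form $Y^\flat$ is
closed, so it is parallel, and the curvature operators $R(K,\cdot)$ vanish.
Therefore parallel transport along $K$ extends $\psi$ to a parallel spinor of
$\hat g$. The usual integrability condition $\Ric(X)\cdot\psi=0$ shows that
every vector $\Ric(X)$ is null or zero. This vector is orthogonal to the
parallel null vector $K$, and hence proportional to it. So
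$\Ric=fK^\flat\otimes K^\flat$, with $f$ independent of $s$. The scalar
curvature of $\hat g$ is zero, and the Gauss equation gives $fN^2=\kappa\mu$.
Thus $f\geq0$, and $\Ric(X,X)\geq0$ for all $X$.

\emph{3. There are no horizons.} Put $\xi=-Y^\flat$ and $Z=-Y/N^2$. Since
$d\xi=0$ and $\xi(Z)=1$, the flow $\phi_r$ of $Z$ preserves $\xi$. Let
$A=1+\mathrm{diam}(\Sigma,h)\max N$. Given $x,y\in\Sigma$, let
$c:[0,1]\to\Sigma$ be a minimizing geodesic from $x$ to $\phi_{-A}(y)$. The
curve $\tilde c(r)=\phi_{Ar}(c(r))$ runs from $x$ to $y$, and
\[
\xi(\tilde c')=A+\xi(c')\geq1 .
\]
(This is a uniform version of Calabi's transitivity property \cite{Ca}.) By
compactness $|\tilde c'|_h\leq B$, with $B$ independent of $x$ and $y$. Put
$s_0=\frac12(B^2+1)$. The tangent of the curve
$r\mapsto(s+rs_0,\tilde c(r))$ has squared norm
$|\tilde c'|_h^2-2s_0\xi(\tilde c')\leq-1$. Concatenating such curves, we find
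for the Lorentzian distance
\begin{equation}
\mathrm{dist}\bigl((s,x),(s+ks_0,y)\bigr)\geq k
\qquad(s\in\R,\ x,y\in\Sigma,\ k=1,2,\dots). \label{eq:dist}
\end{equation}

\emph{4. A complete timelike line.} Fix $x$. By global hyperbolicity there is
a maximizing timelike geodesic $\gamma_k$ from $(-ks_0,x)$ to $(ks_0,x)$.
Parametrize it affinely, with $s(\gamma_k(0))=0$ and $ds(\gamma_k'(0))=1$. By
(\ref{eq:cone}) a subsequence of the vectors $\gamma_k'(0)$ converges to a
non-zero causal vector. Let $\gamma$ be the inextendible geodesic with this
initial vector.

On any compact interval of the domain of $\gamma$, the maximal extensions of
the $\gamma_k$ converge smoothly to $\gamma$. The function $s$ stays bounded
there, so for large $k$ these pieces lie inside the maximizing segments. The
distance is continuous in a globally hyperbolic spacetime, and so $\gamma$ is
a line. Since $s$ takes all real values on $\gamma$, inequality
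(\ref{eq:dist}) shows that $\gamma$ is timelike and has infinite length in
both directions. By the splitting theorem $\hat g$ has a parallel timelike
vector field. Its restriction to $s=0$ proves the claim.

\emph{5. The form of the data.} Let $U$ be a parallel future unit timelike
section of $V$. For $X\in T\Sigma$ put $\theta(X)=-g(U,X)$ and
$\Pi X=X-\theta(X)U$. The symmetry of $\chi$ gives
\begin{equation}
\cD_XX'-\cD_{X'}X=[X,X'] \label{eq:torsion}
\end{equation}
for tangent fields, and hence $d\theta=0$. The map $\Pi:T\Sigma\to U^\perp$ is
an isomorphism, and it pulls $g$ back to $q:=h+\theta\otimes\theta$. The
positivity of $h$ means that $|\theta|_q<1$. The pull back of $\cD$ by $\Pi$
preserves $q$. It is torsion free by (\ref{eq:torsion}) and $d\theta=0$, so it
equals $D^q$. Differentiating $X'=\theta(X')U+\Pi X'$ we get
\[
\cD_XX'=(D^q_X\theta)(X')\,U+D^q_XX' .
\]
The unit normal is $t=(1-|\theta|_q^2)^{-1/2}(U+\Pi\theta^\sharp)$, where
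$\theta^\sharp$ is the $q$-dual of $\theta$. Taking the product with $-t$
gives (\ref{eq:data}).

We have identified $(V,\cD)$ with $\R U\oplus(T\Sigma,D^q)$. This respects the
spin structure, because $U$ can be deformed to $t$ through timelike vectors.
Hence $(S,\cD)$ is isomorphic to the spinor bundle of $q$ with its Levi-Civita
connection. By (\ref{eq:norm}), $\ker W$ corresponds to the parallel spinors
of $q$.

Conversely, if (\ref{eq:data}) holds, then the parallel field $U=\partial_s$
of (\ref{eq:model}) gives the same identification. A parallel spinor of $q$
then solves $W\psi=0$, and $\M=0$.
\end{proof}

\begin{corollary}\label{cor:zero}
Let the dominant energy condition hold and let $\M=0$. Then $\mu=0$, $J=0$,
and $\pi_1(\Sigma)$ is virtually abelian. If $\Sigma$ is a Cauchy hypersurface
of a spacetime obeying the dominant energy condition, then this spacetime is
isometric to an open subset of (\ref{eq:model}).
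\end{corollary}

\begin{proof}
A Riemannian metric with a parallel spinor is Ricci flat. So (\ref{eq:model})
is a vacuum spacetime, and $\pi_1(\Sigma)$ is virtually abelian by the
Cheeger--Gromoll theorem \cite{CG}. For the last statement, $\mu=0$ and the
energy condition imply that the energy-momentum tensor vanishes on $\Sigma$.
It then vanishes everywhere by the conservation theorem
\cite[section 4.3]{HE}. The spacetime (\ref{eq:model}) is geodesically
complete, and its slices are Cauchy hypersurfaces by the argument of step 2.
It is therefore the maximal vacuum development of the data, into which every
other development embeds \cite{CBG}.
\end{proof}

This confirms the expectation of \cite{AG}. More precisely, a closed spin
manifold carries data with $\mu\geq|J|$ and a non-invertible Sen--Witten
operator \emph{if and only if} it carries a Riemannian metric with a parallel
spinor. For $n=3$ the group $SU(2)$ acts freely on the non-zero spinors. So
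$q$ has trivial holonomy, $(\Sigma,q)$ is a flat torus, and we recover the
theorem of \cite{Sz13}.

\section{The eigenvalue problem}
\label{sec:4}

From now on $n=3$. Then $S$ has rank two and carries a $D$-parallel
antiunitary map $j$ with $j^2=-1$ and $j\sigma(X)=-\sigma(X)j$. The form
$[\psi,\psi']:=\langle j\psi,\psi'\rangle$ is complex bilinear and skew. Since
$\sigma(X)$ is trace free,
\begin{equation}
[\sigma(X)\psi,\psi']+[\psi,\sigma(X)\psi']=0, \label{eq:skew}
\end{equation}
so the form is also $\cD$-parallel. We regard a pair of spinors as a linear
map $\Phi=(\lambda,\lambda'):\mathbb C^2\to S$, with the Hilbert--Schmidt
norm. Put $\det\Phi=[\lambda,\lambda']$, so that
$|\det\Phi|^2=\det(\Phi^*\Phi)$. The Pauli matrices are
$\tau_1,\tau_2,\tau_3$, and $\tau_0$ is the unit matrix.

\subsection{The pairing of eigenspinors}

For non-zero eigenvalues, the even multiplicity in the next lemma was found in
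\cite{Sz13}. We extend it to the kernel by the usual deformation argument for
a mod 2 index \cite{AS}.

\begin{lemma}\label{le:pair}
Every eigenvalue $\alpha^2\geq0$ of $W^*W$ has even multiplicity. Every
eigenspinor $\lambda$ with $\|\lambda\|_2=1$ belongs to an $L^2$-orthonormal
pair $\Phi=(\lambda,\lambda')$ in the same eigenspace such that
$|W\Phi|=\alpha|\Phi|$ at every point.
\end{lemma}

\begin{proof}
We have $jW=W^*j$, and so $(jW)^2=-W^*W$. If $\alpha>0$, then $\alpha^{-1}jW$
is an antiunitary map of the eigenspace with square $-1$. Hence the dimension
is even, and $\lambda'=\alpha^{-1}jW\lambda$ is a unit vector orthogonal to
$\lambda$. Moreover $|W\lambda|=\alpha|\lambda'|$ and
$|W\lambda'|=\alpha|\lambda|$.

The same argument applies to $W_r=P+\frac r2H$ for $0\leq r\leq1$. The
eigenvalues of $W_r^*W_r$ are continuous in $r$, and the positive ones have
even multiplicity. So the parity of $\dim\ker W_r$ is constant. It is even at
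$r=0$, because $j$ preserves $\ker P$. Thus for $\alpha=0$ we can take any
unit $\lambda'\in\ker W$ orthogonal to $\lambda$.
\end{proof}

This gives a second proof of the theorem of \cite{Sz13}. If $\M=0$ and
$\mu\geq|J|$, then there are \emph{two} independent parallel spinors. So the
holonomy of $\cD$ is trivial, and step 5 above applies directly.

\subsection{A sharp lower bound}

Let $0\leq\nu_1\leq\nu_2\leq\cdots$ be the eigenvalues of the Hodge Laplacian
of $h$ on real 1-forms, counted with multiplicity. Exactly $b_1(\Sigma)$ of
them vanish. Put
\[
\mathcal E:=\inf_{\|u\|_2=1}\int\Bigl(5|du|^2+
\bigl(2\kappa\mu+|\chi^\circ|^2\bigr)u^2\Bigr)
\ \geq\ \min\bigl(2\kappa\mu+|\chi^\circ|^2\bigr).
\]

\begin{theorem}\label{th:hodge}
If $n=3$ and $H$ is constant, then
\begin{equation}
6\kappa\M\ \geq\ \nu_1+\nu_2+\nu_3+\tfrac43H^2+\mathcal E . \label{eq:hodge}
\end{equation}
In particular, $\mu\geq0$ implies $6\kappa\M\geq\nu_1+\nu_2+\nu_3$, and this
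lower bound is positive whenever $b_1(\Sigma)\leq2$.
\end{theorem}

The proof uses the triad defined by a spinor. The form of the Dirac equation
in terms of this triad is known from the work on Nester's gauge \cite{Ne,Fra}.

\begin{proof}
For constant $H$ we have $W^*W=-P^2+\frac14H^2$. Let $\beta$ be an eigenvalue
of least modulus of the Riemannian Dirac operator. Then
\begin{equation}
6\kappa\M=8\alpha_1^2=8\beta^2+2H^2. \label{eq:beta}
\end{equation}
Choose $\lambda$ with $P\lambda=\ii\beta\lambda$ and $\|\lambda\|_2=1$, and
put $u=|\lambda|$. The spinor $j\lambda$ solves the same equation.

Where $u>0$, write $(\lambda,j\lambda)=uO$. Then $O$ is unitary with
$\det O=1$, and $O^*\sigma(X)O=\vartheta^a(X)\tau_a$ defines an orthonormal
coframe $\vartheta^1,\vartheta^2,\vartheta^3$. We take components in this
coframe. Put $w=d\log u$, and define the real matrix $A$ by
$D_iO=\frac\ii2A_{ia}O\tau_a$. From
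$\tau_a\tau_b=\delta_{ab}+\ii\varepsilon_{abc}\tau_c$ we get
$(D_i\vartheta^a)_b=-\varepsilon_{abc}A_{ic}$. The eigenvalue equation becomes
\[
\ii\beta=\tau_i\bigl(w_i+\tfrac\ii2A_{ia}\tau_a\bigr)
=\tfrac\ii2\tr A+\bigl(w_k-\tfrac12\varepsilon_{kia}A_{ia}\bigr)\tau_k .
\]
Therefore
\[
A_{ia}=B_{ia}+\tfrac23\beta\delta_{ia}+\varepsilon_{iak}w_k ,
\]
with $B$ symmetric and trace free. It follows that
\begin{equation}
|D\lambda|^2=u^2\bigl(|w|^2+\tfrac14|A|^2\bigr)
=u^2\bigl(\tfrac14|B|^2+\tfrac32|w|^2+\tfrac13\beta^2\bigr). \label{eq:Dl}
\end{equation}

Our test forms are $e^a=u\vartheta^a$. Their derivatives are
$(D_ie^a)_b=u(w_i\delta_{ab}-\varepsilon_{abc}A_{ic})$, whence
\[
\Div e^a=-uw_a,\qquad
(\curl e^a)_k=u\bigl(\varepsilon_{aki}w_i-A_{ak}+\delta_{ak}\tr A\bigr)
=u\bigl(\tfrac43\beta\delta_{ak}-B_{ak}\bigr).
\]
Summing the squares and using (\ref{eq:Dl}), we obtain
\begin{equation}
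\begin{split}
\sum_a\bigl(|de^a|^2+|\Div e^a|^2\bigr)
&=u^2\bigl(|B|^2+|w|^2+\tfrac{16}3\beta^2\bigr)\\
&=4|D\lambda|^2+4\beta^2u^2-5|du|^2 .
\end{split}\label{eq:point}
\end{equation}

As functions of $\lambda$, the $e^a$ are positively homogeneous of degree one
and smooth away from zero. So they extend by zero to Lipschitz forms on
$\Sigma$. The derivative of a Lipschitz field vanishes almost everywhere on
its zero set. Hence the first and last members of (\ref{eq:point}) agree
almost everywhere on $\Sigma$.

The three forms are $L^2$-orthonormal. By the variational principle for sums
of eigenvalues, the integral of (\ref{eq:point}) is at least
$\nu_1+\nu_2+\nu_3$. The Lichnerowicz formula now gives
\[
\nu_1+\nu_2+\nu_3\leq8\beta^2-\int\bigl(5|du|^2+Ru^2\bigr).
\]
Substituting $R=2\kappa\mu+|\chi^\circ|^2-\frac23H^2$ and (\ref{eq:beta})
proves (\ref{eq:hodge}).
\end{proof}

\section{The small mass configurations}
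\label{sec:5}

We now allow arbitrary mean curvature. To say that $\M$ is small we need a
length. Let $\ell>0$ be such that
\begin{equation}
\|f-\bar f\|_6\leq\ell\|df\|_2\ \text{ for all functions }f,
\qquad \nu_k\geq\ell^{-2}\ \text{ whenever }\nu_k>0. \label{eq:ell}
\end{equation}
Every metric has such an $\ell$. The condition does not control derivatives of
$h$: a single $\ell$ serves all metrics with
$\Lambda^{-1}h_0\leq h\leq\Lambda h_0$, for given $h_0$ and $\Lambda$. For the
eigenvalues this is a theorem of Dodziuk \cite{Do}.

Let $(\R^{3,1},\eta)$ be Minkowski space. The holonomy of $(V,\cD)$ is trivial
exactly when there is a fibrewise isometry $\Theta:V\to\R^{3,1}$ with
$\cD\Theta=0$. We show that these conditions can be met up to errors of order
$\sqrt\M$. Norms on $V$ and $\R^{3,1}$ are the positive definite ones
determined by $t$ and by the standard time axis.

\begin{theorem}\label{th:stab}
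For every $3<p<\infty$ and $L>0$ there are constants $\epsilon_0,C>0$,
depending only on $p$ and $L$, with the following property. Let $n=3$, let the
dominant energy condition and (\ref{eq:ell}) hold, and suppose that
\[
\ell\|\chi\|_p\leq L,\qquad \epsilon:=\ell\sqrt{\kappa\M}\leq\epsilon_0 .
\]
\begin{itemize}
\item[(i)] There are a smooth fibrewise linear map $\Theta:V\to\R^{3,1}$ and a
function $\varphi\geq0$ such that
$\eta(\Theta\,\cdot,\Theta\,\cdot)=\varphi^2g$, the vector $\hat t:=\Theta t$
is future directed or zero, $|\Theta|\leq C$, and
\[
\ell\|\cD\Theta\|_2+\|\varphi-1\|_6\leq C\epsilon,\qquad
\int\mu\varphi^2\leq C\M .
\]
\item[(ii)] There is a smooth map $F$ from the universal cover of $\Sigma$ to
$\R^{3,1}$, whose differential descends to $\Sigma$, such that
\[
\|dF-\Theta|_{T\Sigma}\|_2+\|\eta(dF,dF)-h\|_1+
\ell\|\eta(d\hat t,dF)-\chi\|_1\leq C\epsilon .
\]
\item[(iii)] We have $b_1(\Sigma)\geq3$. If $b_1(\Sigma)=3$, then the periods
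of $dF$ form a lattice $\Gamma$ in a spacelike hyperplane. Thus $F$ descends
to a map from $\Sigma$ to the holonomically trivial, spatially toroidal
spacetime $\R^{3,1}/\Gamma$.
\end{itemize}
\end{theorem}

Note that $L$ need not be small. The main difficulty is to show that the two
first eigenspinors, which are independent in $L^2$, are also uniformly
independent at most points.

\begin{proof}
By scaling we may take $\ell=1$. We require $\epsilon_0\leq1$ and put
$\alpha=\alpha_1\leq\epsilon$. The constants $C$, and those implicit in
$O(\cdot)$, depend only on $p$ and $L$. Let $\Phi=(\lambda,\lambda')$ be a
pair of first eigenspinors as in Lemma \ref{le:pair}, and put
\[
u=|\Phi|,\qquad G=\Phi^*\Phi,\qquad\Delta=\det\Phi .
\]
Then $\bar G=\tau_0$, $\tr G=u^2$ and $\det G=|\Delta|^2$. By
(\ref{eq:norm}), $\|\cD\Phi\|_2\leq\sqrt2\,\alpha$.

\emph{1. An upper bound for $u$.} We use Moser iteration \cite{Mo}. Let $k$ be
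one of $1,3,9,\dots$, and put $v=u^k=|u^{k-1}\Phi|$. Since
$|W\Phi|=\alpha u$,
\[
|W(u^{k-1}\Phi)|\leq\alpha v+\bigl(1-\tfrac1k\bigr)|dv| .
\]
Kato's inequality and (\ref{eq:senS}) give
$|dv|\leq|\cD(u^{k-1}\Phi)|+\frac12|\chi|v$. Applying (\ref{eq:norm}) to
$u^{k-1}\Phi$, we conclude that
\[
\|dv\|_2\leq k\bigl(\|v\|_2+\tfrac12\|\chi v\|_2\bigr).
\]
Define $r\in(2,6)$ by $\frac1r=\frac12-\frac1p$. Then (\ref{eq:ell}) and
H\"older's inequality give
\[
\|v\|_6\leq k(2+L)\|v\|_r\leq k(2+L)\|v\|_2^{1-3/p}\|v\|_6^{3/p}.
\]
In terms of $u$ this says
$\|u\|_{6k}\leq\bigl(k(2+L)\bigr)^{p/((p-3)k)}\|u\|_{2k}$. The product of
these factors over $k=1,3,9,\dots$ converges, and $\|u\|_2=\sqrt2$. Hence
\begin{equation}
u\leq C. \label{eq:sup}
\end{equation}
Since the form $[\cdot,\cdot]$ is $\cD$-parallel, $|d\Delta|\leq u|\cD\Phi|$.
Therefore
\begin{equation}
\|\Delta-\bar\Delta\|_6\leq C\alpha. \label{eq:Delta}
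\end{equation}

\emph{2. A lower bound for $|\bar\Delta|$.} For any Hermitian endomorphism $B$
of a fibre of $S$,
\begin{equation}
\bigl|u^2\Phi^*B\Phi-G\tr(\Phi^*B\Phi)\bigr|\leq C|B|\,u^2|\Delta| .
\label{eq:alg}
\end{equation}
To see this, choose unitary bases in which $\Phi=\mathrm{diag}(a,b)$ with
$a,b\geq0$. The matrix on the left has diagonal entries
$\pm a^2b^2(B_{11}-B_{22})$, and off-diagonal entries of modulus
$ab(a^2+b^2)|B_{12}|$. Also $ab=|\Delta|\leq\frac12u^2$.

By (\ref{eq:senS}),
\[
dG(X)=-\Phi^*\sigma(\chi X)\Phi+(\cD_X\Phi)^*\Phi+\Phi^*\cD_X\Phi .
\]
Where $u>0$ we have $d(G/u^2)=u^{-4}(u^2dG-G\tr dG)$. So (\ref{eq:alg}) gives
\begin{equation}
|d(G/u^2)|\leq C\bigl(u^{-2}|\chi||\Delta|+u^{-1}|\cD\Phi|\bigr).
\label{eq:proj}
\end{equation}
The point is that $\chi$ enters only multiplied by $\Delta$.

Next we cut off the region where $u$ is small. Let $I$ be a positive integer,
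to be fixed below; the constants $C$ do not depend on it. The $I$ sets
$\Omega_\delta=\{\delta/2<u<\delta\}$, with $\delta=2^{-m}$ and $I\leq m<2I$,
are disjoint. So one of them satisfies
$\int_{\Omega_\delta}|\chi|^2\leq L^2/I$. Fix this $\delta$, and note that
$16^{-I}\leq\delta^2\leq4^{-I}$. Define
\[
\zeta=\min\{1,\max\{0,2u/\delta-1\}\},\qquad Q=\zeta G/u^2,\qquad
\rho=I^{-1/2}+16^I\bigl(\alpha+|\bar\Delta|\bigr),
\]
with $Q=0$ where $u=0$. Then $Q$ is a Lipschitz field of non-negative
Hermitian matrices.

From $|du|\leq\frac12|\chi|u+|\cD\Phi|$ we get
$|d\zeta|\leq|\chi|\mathbf 1_{\Omega_\delta}+2\delta^{-1}|\cD\Phi|$ almost
everywhere. By (\ref{eq:Delta}),
$\|\chi\Delta\|_2\leq L\|\Delta\|_6\leq C(\alpha+|\bar\Delta|)$. With
(\ref{eq:proj}), $|G|\leq u^2$ and (\ref{eq:ell}), these estimates give
\[
\|Q-\bar Q\|_2\leq C\|dQ\|_2\leq C\rho .
\]
Moreover $|G-u^2Q|\leq\delta^2\leq\rho$. We average $G-u^2Q$ and use
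$\bar G=\tau_0$, $\int u^2=2$ and (\ref{eq:sup}). The result is
$|\tau_0-2\bar Q|\leq C\rho$, and hence $\|Q-\frac12\tau_0\|_2\leq C\rho$.

On the other hand, the smaller eigenvalue of $Q$ is at most
$\sqrt{\det Q}\leq4\delta^{-2}|\Delta|$. So at every point
\[
\tfrac12\leq|Q-\tfrac12\tau_0|+4\cdot16^I|\Delta| .
\]
Taking $L^2$ norms gives $\frac12\leq C_1\rho$, with $C_1$ independent of $I$.
Now fix $I\geq16C_1^2$. Then $\alpha+|\bar\Delta|\geq2c$, where
$c:=16^{-I}/(8C_1)$. Requiring $\epsilon_0\leq c$, we obtain
\begin{equation}
c\leq|\bar\Delta|\leq\tfrac12\int u^2=1 . \label{eq:lower}
\end{equation}
From here on the constants may depend on $c$, which depends only on $p$ and
$L$.

\emph{3. Proof of (i).} Put $\Psi=\bar\Delta^{-1/2}\Phi$, with either square
root, and $\varphi=|\det\Psi|$. By the preceding steps,
\begin{equation}
|\Psi|\leq C,\qquad \|\cD\Psi\|_2+\|W\Psi\|_2+\|\det\Psi-1\|_6\leq C\alpha,
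\qquad\int\Psi^*\Psi=|\bar\Delta|^{-1}\tau_0 . \label{eq:Psi}
\end{equation}
Identify $\R^{3,1}$ with the Hermitian matrices $x=\sum_{a=0}^3x^a\tau_a$, so
that $\eta(x,x)=-\det x$. For any $Nt+Y\in V$ define
\[
\Theta(Nt+Y)=\Psi^*\bigl(N-\sigma(Y)\bigr)\Psi .
\]
Taking determinants gives $\eta(\Theta\,\cdot,\Theta\,\cdot)=\varphi^2g$. The
matrix $\hat t=\Psi^*\Psi$ is non-negative, so it is future directed or zero.
When we differentiate using (\ref{eq:senV}) and (\ref{eq:senS}), the terms
containing $\chi$ cancel by the Clifford relation. What remains is
\[
(\cD_X\Theta)(Nt+Y)=(\cD_X\Psi)^*\bigl(N-\sigma(Y)\bigr)\Psi+
\Psi^*\bigl(N-\sigma(Y)\bigr)\cD_X\Psi .
\]
The estimates for $\Theta$ and $\varphi$ now follow from (\ref{eq:Psi}).

The smaller eigenvalue of $\Psi\Psi^*$ is at least $\varphi^2/C$, and
$\mu+\sigma(J)$ is non-negative with trace $2\mu$. Hence
$\mu\varphi^2\leq C\tr\bigl((\mu+\sigma(J))\Psi\Psi^*\bigr)$. By
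(\ref{eq:norm}) the integral of the right hand side is at most
$C\alpha^2/\kappa\leq C\M$.

\emph{4. Proof of (ii).} Let $\omega=\Theta|_{T\Sigma}$, a 1-form with values
in $\R^{3,1}$. By (\ref{eq:torsion}) and (\ref{eq:senV}),
\[
d\omega(X,Y)=(\cD_X\Theta)Y-(\cD_Y\Theta)X,\qquad
d\hat t(X)=(\cD_X\Theta)t+\omega(\chi X).
\]
So $\|d\omega\|_2\leq C\alpha$. By the second condition in (\ref{eq:ell}), the
coexact part of $\omega$ has $L^2$ norm at most $C\alpha$. Let $F$ be a
primitive, on the universal cover, of the closed part of $\omega$. Then
$\|dF-\omega\|_2\leq C\alpha$. The other two estimates follow from the
Cauchy--Schwarz inequality, because $|\omega|\leq C$,
$\|d\hat t\|_2\leq C$, $\|\varphi^2-1\|_2\leq C\alpha$, and
\[
\eta(\omega,\omega)=\varphi^2h,\qquad
\eta(d\hat t,\omega)=\varphi^2\chi+O(|\cD\Theta|).
\]

\emph{5. Proof of (iii).} We pair $\omega$ with almost coclosed forms. Write
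$\Psi=(\psi_1,\psi_2)$, and define the adjugate
$\Psi^{\mathrm{ad}}:S\to\mathbb C^2$ by
$\Psi^{\mathrm{ad}}\psi=([\psi,\psi_2],[\psi_1,\psi])$. Then
$\Psi^{\mathrm{ad}}\Psi=(\det\Psi)\tau_0$. For $b=1,2,3$ define the complex
1-forms
\[
Z^b(X)=\tfrac12\tr\bigl(\tau_b\Psi^{\mathrm{ad}}\sigma(X)\Psi\bigr).
\]
They are constant linear combinations of the forms
$[\psi_k,\sigma(\cdot)\psi_l]$. By (\ref{eq:skew}), such a form has divergence
$[\psi_k,W\psi_l]-[W\psi_k,\psi_l]$. Hence $|Z^b|\leq C$ and
$\|\Div Z^b\|_2\leq C\alpha$. By (\ref{eq:ell}) the exact part of $Z^b$ has
$L^2$ norm at most $C\alpha$.

For endomorphisms $A,B$ of $S$ one has
$\tr(A\sigma_i)\tr(B\sigma_i)=2\tr(AB)-\tr A\tr B$. Apply this to
$A=\Psi\tau_a\Psi^*$ and the trace free $B=\Psi\tau_b\Psi^{\mathrm{ad}}$. For
$a=0,\dots,3$ we get
\[
h(\omega^a,Z^b)=-\tfrac12\det\Psi\,\tr(\tau_a\Psi^*\Psi\tau_b).
\]
By (\ref{eq:Psi}) its integral is $-|\bar\Delta|^{-1}\delta_{ab}+O(\alpha)$.
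Let $\xi^a$ and $z^b$ be the harmonic parts of $\omega^a$ and $Z^b$. The
coexact part of $\omega^a$ and the exact part of $Z^b$ are $O(\alpha)$ in
$L^2$. So the orthogonality of the Hodge decomposition gives
\begin{equation}
\int h(\xi^a,z^b)=-|\bar\Delta|^{-1}\delta_{ab}+O(\alpha). \label{eq:pairing}
\end{equation}
For small $\epsilon_0$ the block with $a,b=1,2,3$ is invertible, with bounded
inverse. Hence $\xi^1,\xi^2,\xi^3$ are independent, and $b_1(\Sigma)\geq3$.

If $b_1(\Sigma)=3$, they are a basis of $H^1(\Sigma,\R)$, so their periods
form a lattice in $\R^3$. Also $\xi^0=\sum_{a=1}^3c_a\xi^a$, and
(\ref{eq:pairing}) with $a=0$ gives $c_a=O(\alpha)$. The periods of $dF$
therefore form a lattice in the hyperplane $x^0=\sum c_ax^a$. This hyperplane
is spacelike for small $\epsilon_0$.
\end{proof}

Part (iii) is a mass gap. If $b_1(\Sigma)\leq2$, then all data with
$\mu\geq|J|$ and $\ell\|\chi\|_p\leq L$ satisfy
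\[
\kappa\M>\epsilon_0(p,L)^2\,\ell^{-2}.
\]

\section{On the gauge condition}
\label{sec:6}

The conjecture of \cite{Sz13} that the first eigenvalue has multiplicity two
fails in general. On the round unit 3-sphere each of the Dirac eigenvalues
$\pm\frac32$ has multiplicity two. So for constant $H$ the first eigenspace of
$W^*W$ has dimension four. For small mass, however, this part of the
conjecture is true.

\begin{corollary}
Under the hypotheses of Theorem \ref{th:stab}, with $\epsilon_0$ decreased if
necessary, the first eigenvalue of $W^*W$ has multiplicity exactly two.
\end{corollary}

\begin{proof}
We keep the notation of the last proof. Suppose that $\psi$ is a first
eigenspinor with $\|\psi\|_2=1$, orthogonal to $\lambda$ and $\lambda'$. By
Lemma \ref{le:pair} and step 1, $|\psi|\leq C$. As $S$ has rank two,
\[
\Delta\,\psi=[\psi,\lambda']\,\lambda+[\lambda,\psi]\,\lambda' .
\]
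As in (\ref{eq:Delta}), each of the three coefficients is within $C\alpha$ of
a constant in $L^2$. Taking the $L^2$ product with $\psi$ gives
$|\bar\Delta|\leq C\alpha$. For small $\epsilon_0$ this contradicts
(\ref{eq:lower}).
\end{proof}

\section{Examples}
\label{sec:7}

\subsection{Bianchi I. data}

Let $\Sigma$ be a flat torus with the periodic spin structure, and let $\chi$
be constant. Then $\beta=0$ and $\kappa\M=\frac13H^2$, as in \cite{Sz13}. Also
$\nu_1=\nu_2=\nu_3=0$ and $\mathcal E=\frac23H^2$. So (\ref{eq:hodge}) is an
equality.

Now take $\chi=\frac13Hh$, which satisfies the dominant energy condition. Let
$\Theta$ be any map with the algebraic properties in Theorem
\ref{th:stab}(i), and put $\omega=\Theta|_{T\Sigma}$. We have
$\Div\omega=H\hat t+(\cD_i\Theta)E_i$, and the time component of $\hat t$ is
at least $\varphi$. Integration gives
\[
\|\cD\Theta\|_2\geq\tfrac1{\sqrt3}|H|\,\bar\varphi=\sqrt{\kappa\M}\,\bar\varphi .
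\]
Letting $H\to0$ with $h$ fixed shows that the rate $\sqrt\M$ in Theorem
\ref{th:stab}(i) cannot be improved.

\subsection{A flat universe with non-trivial holonomy}

Let $\Sigma$ be the quotient of Euclidean space by the unit translations in
$x$ and $y$ and by the screw motion $(x,y,z)\mapsto(-x,-y,z+a)$, with
$a\geq1$. Take $\chi=0$ and a spin structure which is periodic in $x$ and $y$.
Modes which depend on $x$ or $y$ have Laplace eigenvalue at least $4\pi^2$.

For the remaining 1-forms, the coefficient of $dz$ is $a$-periodic, while
those of $dx$ and $dy$ are $a$-antiperiodic. Thus $\nu_1=0$ and
$\nu_2=\nu_3=\pi^2/a^2$. The screw motion multiplies the two spinor components
by $\pm\ii$, so $|\beta|=\pi/(2a)$. Hence
\[
6\kappa\M=\frac{2\pi^2}{a^2}=\nu_1+\nu_2+\nu_3 .
\]
Here the bounds of \cite{Fr,Hi,HZ} give zero, while (\ref{eq:hodge}) gives the
exact mass. Together with the previous example, this shows that no term on the
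right of (\ref{eq:hodge}), namely the eigenvalue sum, $\frac43H^2$ or
$\mathcal E$, can be multiplied by a factor larger than one.

\subsection{FRW data}

Let $\Sigma$ be the round $\R P^3$ of radius $a$, with $\chi=\frac13Hh$ and
$H$ constant. Then $R=6/a^2$ and $\beta^2=9/(4a^2)$. The lowest eigenforms are
the Killing forms, with eigenvalue $4/a^2$, and
$\mathcal E=R+\frac23H^2$. Both sides of (\ref{eq:hodge}) equal
$18/a^2+2H^2$. Thus equality also occurs for curved spatial geometries.

\section{Summary}
\label{sec:8}

For closed spin initial data obeying the dominant energy condition we have
shown the following.

\begin{itemize}
\item In every dimension, the data with $\M=0$ are exactly those of the form
(\ref{eq:data}), where $q$ has a parallel spinor. They are vacuum, and their
fundamental group is virtually abelian.

\item On three dimensional slices of constant mean curvature, the sharp
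inequality $6\kappa\M\geq\nu_1+\nu_2+\nu_3+\frac43H^2+\mathcal E$ holds.

\item On arbitrary three dimensional slices with $\ell\|\chi\|_p$ bounded for
some $p>3$, small $\ell^2\kappa\M$ forces $b_1\geq3$ and a first eigenspace of
dimension two. The data are then holonomically trivial up to an error of the
optimal order $\ell\sqrt{\kappa\M}$.
\end{itemize}

The closeness in the last statement is in integral norms. We have not shown
that $F$ is an immersion, that small positive mass forces $\Sigma$ to be a
torus, or that the first eigenspinors have no zeros.

\end{document}
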